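\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sk}{\mathcal{S}}

\newtheorem{theor}{Theorem}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{remar}[theor]{Remark}

\begin{document}

\title[Szeg\H{o} kernel, Laplace integrals and circle actions]
{Szeg\H{o} kernel of a regular quantization, Laplace integrals and circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Arezzo, Loi and Zuddas that the Szeg\H{o} kernel of the disk bundle of a regular quantization has no log-term. The proof consists of one Laplace integral and the remark that dimensions are integers. It needs no Riemann--Roch theorem, no vanishing theorem and no microlocal analysis. We also give a short proof, free of Lie-theoretic classification, of their theorem that projective space is the only homogeneous Hodge manifold with a spherical circle bundle.
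\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a compact connected K\"ahler manifold of complex dimension $n\geq 1$ and let $(L,h)$ be a \emph{quantization} of it. This means that $(L,h)$ is a Hermitian holomorphic line bundle with
\begin{equation}\label{curv}
\omega=-\tfrac{i}{2}\,\partial\bar\partial\log h(s,s)
\end{equation}
for every local holomorphic section $s$ without zeros. On the dual bundle $\pi:L^*\to M$ write $|v|^2=h^*(v,v)$ and $\rho(v)=1-|v|^2$. The disk bundle $D=\{\rho>0\}$ is bounded by the circle bundle $X=\{\rho=0\}$, which carries the contact form $\alpha=-i\partial\rho|_X$.

Let $\mu$ be the measure defined by $\alpha\wedge(d\alpha)^n$, and let $\HH^2(X)$ be the closure in $L^2(X,\mu)$ of the holomorphic functions on $L^*$. The \emph{Szeg\H{o} kernel} is the function $\Sk=\sum_j|f_j|^2$ on $D$, where $(f_j)$ is an orthonormal basis of $\HH^2(X)$. We rescale $\mu$ to have mass one, which only multiplies $\Sk$ by a constant. By the work of C.~Fefferman \cite{F} and of L.~Boutet de Monvel and J.~Sj\"ostrand \cite{BdMS},
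\begin{equation}\label{feff}
\Sk=a\,\rho^{-n-1}+b\log\rho,\qquad a,b\in C^\infty(\bar D),\quad a\neq0\ \text{on } X.
\end{equation}
The \emph{log-term vanishes} if \eqref{feff} holds with $b=0$. We recall \eqref{feff} only to make this definition.

\begin{ex}\label{exproj}
For $M=\CP^n$ with the Fubini--Study form and $L=O(1)$, the circle bundle is $S^{2n+1}\subset\C^{n+1}$. The homogeneous polynomials of degree $m$ form a space of dimension $N_m=\binom{m+n}{n}$, and
\[
\int_{S^{2n+1}}|z_0|^{2m}\,d\mu=\frac1{N_m},\qquad
\Sk(v)=\sum_{m\geq0}N_m|v|^{2m}=\rho(v)^{-n-1}.
\]
\end{ex}

Two questions about this example go back to Z.~Lu and G.~Tian \cite{LT} and to M.~Engli\v{s} and G.~Zhang \cite{EZ}. For which other quantizations does the log-term vanish? For which ones is $X$ \emph{spherical}, that is, locally CR-equivalent to $S^{2n+1}$? Compact Hermitian symmetric spaces were treated in \cite{EZ}. On the first question C.~Arezzo, A.~Loi and F.~Zuddas then obtained the following result, the main theorem of \cite{ALZ}. Regularity is defined in the next section.

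\begin{theor}\label{main}
If the quantization $(L,h)$ is regular, the log-term of the Szeg\H{o} kernel of $D$ vanishes. More precisely,
\[
\Sk(v)=A(|v|^2)\,\rho(v)^{-n-1},\qquad v\in D,
\]
for a polynomial $A$ with integer coefficients and $A(1)>0$.
\end{theor}

As in \cite{ALZ}, we call $M$ a \emph{homogeneous Hodge manifold} if it is simply connected and its holomorphic isometries act transitively. Its quantization is then regular \cite[Theorem 5.1]{AL}, so Theorem \ref{main} applies.

\begin{cor}
The log-term vanishes for the disk bundle over any homogeneous Hodge manifold.
\end{cor}

The substance of Theorem \ref{main} is that $N_m=\dim H^0(L^m)$ is a polynomial in $m$ for large $m$. In \cite{ALZ} polynomiality is quoted from the Hirzebruch--Riemann--Roch theorem, which has to be combined with the vanishing of the higher cohomology of $L^m$. More general criteria for the absence of the log-term were later found by A.~Loi, R.~Mossa and F.~Zuddas \cite{LMZ}, by M.~Palmieri and W.-C.~Shen \cite{PS} and by P.~Ebenfelt, M.~Xiao and H.~Xu \cite{EXX}. These rest on the Tian--Yau--Catlin--Zelditch expansion.

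The proof below is about as long as the deduction from Riemann--Roch in \cite{ALZ}. The simplification is that it has no such theorem behind it: its deepest ingredient is the Morse lemma. The integral formula of Example \ref{exproj} holds for every regular quantization, and Laplace's method then shows that $N_m$ is a polynomial of degree $n$ up to an error $O(1/m)$. So the differences of order $n+1$ of $N_m$ tend to zero. Being integers, they are eventually zero, and this is the theorem.

The integral formula and its asymptotic expansion are due to M.~Cahen, S.~Gutt and J.~Rawnsley \cite{CGR} (see also \cite[\S4.1.3]{G}), who used them to construct star products. We reprove what we need. Taking differences of an integer sequence is a classical device in number theory. Our contribution is to combine the two.

On the second question, the same paper \cite{ALZ} contains the following result.

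\begin{theor}\label{sph}
Let $M$ be a homogeneous Hodge manifold and suppose that $X$ is spherical near one point. Then there is a biholomorphism $M\cong\CP^n$ under which $L$ is a positive power of $O(1)$.
\end{theor}

The original proof uses the classification of compact homogeneous spherical hypersurfaces, the Gysin sequence, the Poincar\'e polynomials of flag manifolds, an inspection of all root systems and a separate argument for quadrics. We avoid these steps by keeping track of the circle action on $X$. The tools are standard. The developing map is N.~Kuiper's \cite{K}, adapted to CR geometry by D.~Burns and S.~Shnider \cite{BS}. For circle actions on spherical manifolds see Y.~Kamishima and T.~Tsuboi \cite{KT}, and for their linearization on the sphere see also \cite[\S6.2]{OV}. Homogeneity serves only to make $X$ spherical everywhere. We claim no novelty for this extra generality, which can also be obtained from the theory of Bochner--K\"ahler metrics \cite{W,B}; compare \cite[Corollary 3]{EXX}.

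Section \ref{prelim} fixes the notation for regular quantizations and recalls Laplace's method, with proof. Section \ref{proofs} contains the proofs of the two theorems, which are independent of each other.

\section{Distortion function, regular quantizations and Laplace integrals}\label{prelim}

Let $\nu$ be the probability measure on $M$ proportional to $\omega^n$. In terms of a local angular coordinate $\theta$ on the fibres of $X$ one has $d\mu=\frac{d\theta}{2\pi}\,d\nu$.

For $m\geq0$ let $\HH_m$ be the space of holomorphic functions on $L^*$ which are homogeneous of degree $m$ on each fibre. Its elements are the functions $f(v)=v^{\otimes m}(s(\pi v))$ with $s\in H^0(L^m)$, and $|f(v)|^2=|v|^{2m}h^m(s,s)$. Put $N_m=\dim\HH_m$, choose an orthonormal basis $f_1,\dots,f_{N_m}$ of $\HH_m\subset L^2(X,\mu)$ and set
\[
K_m(v,w)=\sum_{j=1}^{N_m}f_j(v)\overline{f_j(w)}.
\]
By orthonormality,
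\begin{equation}\label{parseval}
\int_X|K_m(v,w)|^2\,d\mu(v)=K_m(w,w),\qquad \int_XK_m(v,v)\,d\mu(v)=N_m .
\end{equation}
The spaces $\HH_m$ are mutually orthogonal because $\mu$ is invariant under rotation of the fibres. They span a dense subspace of $\HH^2(X)$, by Taylor expansion along the fibres. Hence, as in \cite{Z,ALZ},
\begin{equation}\label{sum}
\Sk(v)=\sum_{m\geq0}K_m(v,v).
\end{equation}

By homogeneity $K_m(v,v)=T_m(\pi v)\,|v|^{2m}$ for a function $T_m$ on $M$. Up to the factor $\operatorname{Vol}(M)$, this is \emph{Kempf's distortion function}. The quantization is \emph{regular} if $m\omega$ is balanced for every $m\geq1$, that is, if every $T_m$ is a positive constant. (Weaker conventions are covered in Remark \ref{large}.) By \eqref{parseval} the constant is $N_m$. Since $\HH_0=\C$, regularity gives
\begin{equation}\label{reg}
K_m(v,v)=N_m|v|^{2m},\qquad N_m>0,\qquad m\geq0.
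\end{equation}

The only analysis we need is the following form of Laplace's method.

\begin{lem}\label{laplace}
Let $\psi:M\to[0,1]$ be continuous, with maximum $1$. Suppose that $\psi$ is smooth near each point of $\psi^{-1}(1)$ and has nondegenerate Hessian at that point. Then there are real constants $c_j$, with $c_0>0$, such that
\[
m^n\int_M\psi^m\,d\nu=c_0+\frac{c_1}{m}+\dots+\frac{c_n}{m^n}+O(m^{-n-1}),\qquad m\to\infty.
\]
\end{lem}

\begin{proof}
The maximum points are isolated, hence finite in number. By the Morse lemma they are the centres of disjoint coordinate balls $\{y\in\R^{2n}:|y|<\delta\}$ on which $\psi=e^{-|y|^2}$. The rest of $M$ contributes an exponentially small amount to the integral. On each ball write $d\nu=\varphi(y)\,dy$, and expand $\varphi$ by Taylor's formula with remainder $O(|y|^{2n+2})$. Monomials of odd degree contribute zero. Rescaling $y$ by $\sqrt m$ shows that a monomial of degree $2j$ contributes a constant times $m^{-n-j}$, up to an exponentially small error, and that the remainder contributes $O(m^{-2n-1})$. Finally $c_0>0$ because $\varphi(0)>0$.
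\end{proof}

\section{The proofs of the two theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Divide an orthonormal basis of $\HH_1$ by $\sqrt{N_1}$. By \eqref{reg} the resulting functions $z_0,\dots,z_r$ satisfy $\sum_j|z_j(v)|^2=|v|^2$. Fix $w_0\in X$. After a unitary change of basis we may assume that $(z_0,\dots,z_r)(w_0)=(1,0,\dots,0)$. We have
\[
K_m(v,w)=N_m\Big(\sum_jz_j(v)\overline{z_j(w)}\Big)^m,
\]
because both sides are holomorphic in $v$ and antiholomorphic in $w$, and by \eqref{reg} they agree for $v=w$. In particular $K_m(\,\cdot\,,w_0)=N_mz_0^m$, and the first identity in \eqref{parseval} becomes
\begin{equation}\label{moment}
\frac1{N_m}=\int_X|z_0|^{2m}\,d\mu=\int_M\psi^m\,d\nu,\qquad
\psi=\frac{|z_0|^2}{|z_0|^2+\dots+|z_r|^2}.
\end{equation}

The function $\psi:M\to[0,1]$ is smooth and equals $1$ at $\pi(w_0)$. Where it is positive, $\psi=(1+|\zeta|^2)^{-1}$ with $\zeta=(z_1/z_0,\dots,z_r/z_0)$ holomorphic. Also $\psi=h(s_0,s_0)$ for the section $s_0$ corresponding to $z_0$. At a maximum point $\zeta=0$, so \eqref{curv} reads $\omega=\frac i2\sum_jd\zeta_j\wedge d\bar\zeta_j$ there. Hence $d\zeta$ is injective at that point and the maximum is nondegenerate. Applying Lemma \ref{laplace} to \eqref{moment} and taking reciprocals, we get
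\begin{equation}\label{almost}
N_m=P(m)+O(1/m),
\end{equation}
where $P$ is a polynomial with leading term $m^n/c_0$.

Put $t=|v|^2$ and $\Delta N_m=N_m-N_{m-1}$, with $N_m=0$ for $m<0$. By \eqref{sum} and \eqref{reg},
\[
\rho(v)^{n+1}\Sk(v)=(1-t)^{n+1}\sum_{m\geq0}N_mt^m=\sum_{m\geq0}(\Delta^{n+1}N_m)\,t^m=:A(t).
\]
Since $\Delta^{n+1}P=0$, the coefficients of $A$ tend to zero by \eqref{almost}. They are integers, so $A$ is a polynomial. Their sum telescopes to $A(1)=\lim_{m\to\infty}\Delta^nN_m=n!/c_0>0$. Thus \eqref{feff} holds with $a(v)=A(|v|^2)$ and $b=0$.
\end{proof}

For Theorem \ref{sph} we use two classical facts about the unit ball $B\subset\C^{n+1}$, $n\geq1$.
\begin{itemize}
\item[(i)] The automorphisms of $B$ extend holomorphically past $\bar B$ and act transitively on $B$. Those fixing $0$ are unitary maps \cite[Chapter 2]{R}.
\item[(ii)] (Poincar\'e--Alexander.) Every smooth CR diffeomorphism between nonempty connected open subsets of $S^{2n+1}$ is the restriction of a unique automorphism of $B$; see \cite{A,BS}.
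\end{itemize}

\begin{lem}\label{hopf}
Let $S^1$ act smoothly and freely on $S^{2n+1}$ by CR automorphisms, with orbits transverse to the complex tangent hyperplanes. Then an automorphism of $B$ carries the orbits to the fibres of the Hopf map $S^{2n+1}\to\CP^n$.
\end{lem}

\begin{proof}
By (ii) the action extends to $\bar B$, and the extension is continuous by the maximum principle. An element of infinite order of $S^1$ fixes a point of $\bar B$, by Brouwer's theorem. Its powers are dense, so the whole circle fixes this point, which by freeness lies in $B$. By (i) we may move the point to $0$ and diagonalize the action:
\[
\lambda\cdot Z=(\lambda^{k_0}Z_0,\dots,\lambda^{k_n}Z_n),\qquad k_j\in\Z .
\]
Freeness forces $k_j=\pm1$. Transversality says that $\sum_jk_j|Z_j|^2$ has no zero on the sphere, so all the $k_j$ are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sph}]
If $f$ is a holomorphic isometry of $M$, the Hermitian bundle $f^*L\otimes L^*$ is flat, hence trivial because $M$ is simply connected. So $f$ lifts to a holomorphic automorphism of $L^*$ preserving $h^*$. These lifts and the rotations of the fibres act transitively on $X$. Therefore $X$ is spherical everywhere.

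In the exact sequence
\[
\pi_2(M)\longrightarrow\pi_1(S^1)\longrightarrow\pi_1(X)\longrightarrow\pi_1(M)=0
\]
the first map is, up to sign, evaluation of $c_1(L)$. It is nonzero, since $\pi_2(M)=H_2(M,\Z)$ and $[\omega]\neq0$. So $\pi_1(X)$ is generated by a fibre and has finite order $k$. The universal cover $\tilde X$ is therefore compact, and the rotation flow lifts to a free CR action of $\R/2\pi k\Z$ whose orbits are the fibres of $\tilde X\to M$. As on $X$, the orbits are transverse to the complex tangent hyperplanes.

By (ii), a local CR equivalence from $\tilde X$ to $S^{2n+1}$ continues uniquely along every path. Since $\tilde X$ is simply connected, this defines a local CR diffeomorphism $\Phi:\tilde X\to S^{2n+1}$. By compactness $\Phi$ is a covering, hence a diffeomorphism. By Lemma \ref{hopf} we may assume that it carries the fibres of $\tilde X\to M$ to the Hopf fibres. It then induces a diffeomorphism $M\to\CP^n$. This map is holomorphic, because $\Phi$ is CR and both projections identify the complex tangent hyperplanes $\C$-linearly with the tangent spaces of the base. Finally, every positive line bundle on $\CP^n$ is a positive power of $O(1)$.
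\end{proof}

We end with two complements to Theorem \ref{main}. Neither is used above.

\begin{remar}\label{large}
Some authors, for instance \cite{LMZ}, require $T_m$ to be a positive constant only for $m\geq q$, for some $q\geq 1$. By Kodaira's embedding theorem this includes the convention in which all the $T_m$ are constant but some may be zero. The same proof shows that the log-term vanishes. Take the $z_j$ in $\HH_q$, so that $\sum_j|z_j(v)|^2=|v|^{2q}$. Comparison on the diagonal gives $(K_m(\,\cdot\,,w_0)/N_m)^q=z_0^m$ for $m\geq q$. Hence $1/N_m=\int_M\psi^m\,d\nu$ with $\psi=(|z_0|^2/\sum_j|z_j|^2)^{1/q}$. The maxima of $\psi$ are nondegenerate as before, with $q\omega$ in place of $\omega$. So $A(t)=(1-t)^{n+1}\sum_m N_mt^m$ is again a polynomial with $A(1)>0$, and \eqref{feff} holds with $b=0$ and
\[
a(v)=A(|v|^2)+\rho(v)^{n+1}\sum_{m<q}\big(K_m(v,v)-N_m|v|^{2m}\big).
\]
\end{remar}

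\begin{remar}
The explicit formula for $\Sk$ in \cite{ALZ} has $\deg A\leq n$. This amounts to $N_m=P(m)$ for \emph{all} $m\geq0$, and it too follows from \eqref{moment}. The equality holds for large $m$, since $N_m$ is then a polynomial satisfying \eqref{almost}. Put $F(s)=\int_M\psi^s\,d\nu$. The function $(P(s)F(s)-1)/(1+s)^n$ is bounded and holomorphic for $\operatorname{Re}s>0$, and it vanishes at all large integers. As $\sum 1/m=\infty$, these zeros violate the Blaschke condition, so $PF\equiv1$. This gives $P(m)=N_m$ for $m\geq1$. Since $\psi>0$ almost everywhere, letting $s\to0^+$ gives $P(0)=1=N_0$.
\end{remar}

\end{document}
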